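\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cst}{\mathrm{C^*}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\comp}{\circ}
\newcommand{\tens}{\otimes}
\newcommand{\vt}{\mathbin{\vartriangle}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\qs}{\mathscr{QS}}
\DeclareMathOperator{\QMap}{\mathscr{Q}-Map}

\begin{document}

\title[Quantum semigroups and quantum groups of maps]{Quantum semigroups and
quantum groups of maps of a finite quantum space: a short proof}
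\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of So{\l}tan's result that universal
quantum families of maps of a finite quantum space are quantum semigroups, and
of his criterion for a quantum semigroup acting on such a space to be a quantum
group. The Podle\'s density condition, assumed in the earlier proofs of this
criterion, is not needed. In particular the quantum semigroup of all maps
preserving a faithful state is a compact quantum group, as So{\l}tan
conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Maps of a finite set into itself can be written as matrices, and composition
then becomes the matrix product. Hence the maps commuting with any given
collection of matrices form a semigroup. If a map preserves a probability
measure which charges every point, then the complement of its image has measure
zero and so is empty. Hence such maps form a group. The purpose of this note is
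to show that these two arguments also suffice for finite \emph{quantum} spaces.

The main result of P.M.~So{\l}tan's paper \cite{qs} has a semigroup part and a
group part. The first says that the quantum space of all maps of a finite
quantum space exists and is a compact quantum semigroup with unit, and that the
same holds for maps preserving a state and for maps commuting with a given
quantum family (\cite[Theorems 3.3, 4.1, 5.4 and 6.4]{qs}). The second says that
a quantum semigroup acting faithfully on a finite quantum space is a compact
quantum group if the action preserves a faithful state and satisfies the
Podle\'s condition (\cite[Theorems 7.3 and 7.5]{qs}). This accounts for the
quantum automorphism groups of S.~Wang (\cite{wang}). We prove both parts, using
only elementary facts about $\cst$-algebras.

The existence theorem was announced by S.L.~Woronowicz in \cite{pseu}. It is
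proved in \cite{qs} by generators and relations, and a simpler proof, also for
finitely generated algebras, is given by A.~Skalski and So{\l}tan in
\cite[Appendix]{inv}. The three kinds of semigroup are constructed in \cite{qs}
one after another, and each of the two subsemigroups needs its own computation
showing closure under composition. The shortest proof of the group part known to
us is contained in \cite[proof of Theorem 2.1]{apqs} and \cite[Section 3]{inv}.
There one shows that the matrix of the action is an isometry, uses the Podle\'s
condition to see that it is unitary, proves that its transpose is invertible,
and then invokes Woronowicz's theorem on compact matrix quantum groups
(\cite{remqg}).

The note is organized as follows. In Section \ref{spaces} we obtain the family
of all maps as a direct product, with no presentation and no finite generation.
In Section \ref{comm} we observe that preserving a state and commuting with a
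quantum family both mean commuting with some scalar matrices. The three
semigroup theorems thereby become one, which is proved in a few lines in Section
\ref{semi}. Section \ref{groups} contains the group part. Its key step, Lemma
\ref{unitary}, is the quantum version of the measure argument above. The
cancellation laws are then read off directly, so the Podle\'s hypothesis, the
transposed matrix and the appeal to \cite{remqg} all disappear. This also
settles the conjecture on faithful states made in \cite[Section 7]{qs}. Borrowed
ideas are credited in the remarks following the proofs.

\section{Quantum spaces of maps}\label{spaces}

All $\cst$-algebras are non zero and tensor products are minimal. The set
$\Mor(N,D)$ consists of the non degenerate $*$-homomorphisms from $N$ to the
multiplier algebra $\M(D)$; for unital $N$ these are the unital ones. Morphisms
and continuous functionals are extended to multipliers in the canonical way. We
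write $\qs(N)$ for the quantum space corresponding to $N$, that is, for $N$ as
an object of the dual category. Throughout, $M$ is a finite dimensional
$\cst$-algebra, so that $\M(M\tens D)=M\tens\M(D)$.

\begin{defn}
Let $N$ and $D$ be $\cst$-algebras with $N$ unital.
\begin{enumerate}
\item Elements $\Psi$ of $\Mor(N,M\tens D)$ are called \emph{quantum families of
maps} $\qs(M)\to\qs(N)$, or briefly \emph{families}.
\item The \emph{coefficients} of $\Psi$ are the elements
$(\nu\tens\id)\Psi(x)\in\M(D)$, where $x\in N$ and $\nu\in M^*$.
\item $\Psi$ is \emph{faithful} if the $\cst$-algebra generated by its
coefficients is $D$.
\end{enumerate}
\end{defn}

Since $\Psi$ is a unital $*$-homomorphism, its set of coefficients contains $I$
and is closed under adjoints. In particular $D$ is unital if $\Psi$ is faithful.

\begin{thm}\label{exist}
For every unital $\cst$-algebra $N$ there exist a unital $\cst$-algebra $A$ and
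a faithful family $\Phi\in\Mor(N,M\tens A)$ such that each family
$\Psi\in\Mor(N,M\tens D)$ equals $(\id\tens\Lambda)\comp\Phi$ for a unique
$\Lambda\in\Mor(A,D)$.
\end{thm}

\begin{proof}
The $\cst$-algebras generated by elements indexed by $M^*\times N$ have bounded
cardinality. So there is a set of faithful families $\Psi_s:N\to M\tens D_s$
containing every faithful family up to an isomorphism of $D_s$. It is not empty,
as $x\mapsto I\tens x$ is such a family. Because $M$ is finite dimensional, the
$\cst$-direct products satisfy
\[
\prod_s(M\tens D_s)=M\tens\prod_sD_s.
\]
Thus $\Phi(x)=\bigl(\Psi_s(x)\bigr)_s$ is a family. Let $A\subset\prod_sD_s$ be
the $\cst$-algebra generated by its coefficients, so that
$\Phi(N)\subset M\tens A$.

An arbitrary $\Psi$ becomes faithful when $D$ is replaced by the
$\cst$-subalgebra of $\M(D)$ generated by the coefficients of $\Psi$. We may
therefore identify this subalgebra with some $D_s$ and $\Psi$ with $\Psi_s$, and
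take for $\Lambda$ the $s$-th coordinate map. It is unique because its values on
the coefficients of $\Phi$ are prescribed.
\end{proof}

\begin{rem}
For finitely generated $N$ this is \cite[Theorem 3.3]{qs}. Taking the product
over a set of representatives is the standard device from Freyd's adjoint
functor theorem (\cite[Section V.6]{maclane}). Universal families for more
general pairs of algebras are studied in \cite{fmp}.
\end{rem}

\section{Invariant states and commutants}\label{comm}

From now on $N=M$. Given a basis $e_1,\ldots,e_n$ of $M$, we identify linear
maps $M\to M$ with scalar matrices, and define the \emph{matrix} $v=(v_{ij})$ of
a family $\Psi\in\Mor(M,M\tens D)$ by
\[
\Psi(e_j)=\sum_ie_i\tens v_{ij}.
\]
The entries of $v$ and the coefficients of $\Psi$ have the same linear span. If
$\Theta\in\Mor(M,M\tens E)$ has matrix $w$, then the \emph{composition}
$\Psi\vt\Theta=(\Psi\tens\id)\comp\Theta$ has the matrix with entries
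\begin{equation}\label{product}
\sum_kv_{ik}\tens w_{kj}.
\end{equation}

\begin{defn}
We say that $\Psi$
\begin{enumerate}
\item \emph{preserves} $\omega\in M^*$ if $(\omega\tens\id)\Psi(x)=\omega(x)I$
for all $x\in M$,
\item \emph{commutes with the family} $\Theta$ if
$\Psi\vt\Theta=(\id\tens\sigma)\comp(\Theta\vt\Psi)$, where
$\sigma:E\tens D\to D\tens E$ is the flip,
\item \emph{commutes with a set $\cT$ of linear maps} $M\to M$ if $vT=Tv$ for
all $T\in\cT$.
\end{enumerate}
\end{defn}

The first two notions are those of \cite{qs}. Both are instances of the third.

\begin{prop}\label{reduce}
For $\omega\in M^*$ and $\eta\in E^*$ put $P_\omega x=\omega(x)I$ and
$T_\eta x=(\id\tens\eta)\Theta(x)$. Then
\begin{enumerate}
\item $\Psi$ preserves $\omega$ if and only if it commutes with $\{P_\omega\}$,
\item $\Psi$ commutes with $\Theta$ if and only if it commutes with
$\{T_\eta\mid\eta\in E^*\}$.
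\end{enumerate}
\end{prop}

\begin{proof}
The matrix $vT-Tv$ is that of the linear map
$x\mapsto\Psi(Tx)-(T\tens\id)\Psi(x)$. For $T=P_\omega$ and $T=T_\eta$ this map
sends $x$ to
\begin{gather}
I\tens\bigl(\omega(x)I-(\omega\tens\id)\Psi(x)\bigr),\label{defect1}\\
(\id\tens\id\tens\eta)(\Psi\vt\Theta)(x)
-(\id\tens\eta\tens\id)(\Theta\vt\Psi)(x)\label{defect2}
\end{gather}
respectively. Both statements follow, since all tensors here are finite sums and
$E^*$ separates the points of $\M(E)$.
\end{proof}

\begin{rem}
Relations of the form $vT=Tv$ are familiar from T.~Banica's quantum automorphism
groups of graphs (\cite{banica}). In the setting of compact quantum groups the
first statement appears in \cite[Proposition 9.2]{daws}.
\end{rem}

\section{Quantum semigroups of maps}\label{semi}

Let $(A,\Phi)$ be given by Theorem \ref{exist} with $N=M$, and let $a$ be the
matrix of $\Phi$. Recall that a \emph{quantum semigroup} is a pair
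$(B,\Delta_B)$ with a coassociative $\Delta_B\in\Mor(B,B\tens B)$. It is
\emph{compact} if $B$ is unital, and an \emph{action} of it on $\qs(M)$ is a
family $\Psi\in\Mor(M,M\tens B)$ with $\Psi\vt\Psi=(\id\tens\Delta_B)\comp\Psi$.
By \eqref{product} this says that the matrix $v$ of $\Psi$ satisfies
\begin{equation}\label{action}
\Delta_B(v_{ij})=\sum_kv_{ik}\tens v_{kj}.
\end{equation}

\begin{thm}\label{semigroup}
Let $\cT$ be any set of linear maps $M\to M$ and let $J$ be the closed ideal of
$A$ generated by the entries of $aT-Ta$ for $T\in\cT$. Let $\pi$ be the quotient
map onto $A_\cT=A/J$ and put $\Phi_\cT=(\id\tens\pi)\comp\Phi$.
\begin{enumerate}
\item\label{s1} The family $\Phi_\cT$ is faithful and commutes with $\cT$. Every
$\Psi\in\Mor(M,M\tens B)$ commuting with $\cT$ equals
$(\id\tens\Lambda)\comp\Phi_\cT$ for a unique $\Lambda\in\Mor(A_\cT,B)$.
\item\label{s2} There are a unique $\Delta\in\Mor(A_\cT,A_\cT\tens A_\cT)$ and a
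unique character $\epsilon$ of $A_\cT$ with
\[
(\id\tens\Delta)\comp\Phi_\cT=\Phi_\cT\vt\Phi_\cT,\qquad
(\id\tens\epsilon)\comp\Phi_\cT=\id.
\]
They make $A_\cT$ a compact quantum semigroup with unit:
\[
(\Delta\tens\id)\comp\Delta=(\id\tens\Delta)\comp\Delta,\qquad
(\epsilon\tens\id)\comp\Delta=\id=(\id\tens\epsilon)\comp\Delta.
\]
\item\label{s3} If $\Psi$ in \eqref{s1} is an action of a quantum semigroup
$(B,\Delta_B)$, then $\Lambda$ is a quantum semigroup morphism:
$(\Lambda\tens\Lambda)\comp\Delta=\Delta_B\comp\Lambda$. The map
$\pi:A_\emptyset\to A_\cT$ is also such a morphism.
\end{enumerate}
\end{thm}

\begin{proof}
The entries $u_{ij}=\pi(a_{ij})$ of the matrix $u$ of $\Phi_\cT$ generate
$A_\cT$, so morphisms agreeing on them are equal.

Ad \eqref{s1}. We have $uT=Tu$ by the choice of $J$. If $v$ is the matrix of
$\Psi$, then Theorem \ref{exist} gives a morphism $a_{ij}\mapsto v_{ij}$. It
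vanishes on $J$ because $vT=Tv$, and so it induces $\Lambda$. (Taking
$\Psi=\id\in\Mor(M,M\tens\CC)$ shows that $J\neq A$.)

Ad \eqref{s2}. The matrices $(u_{ij}\tens I)$ and $(I\tens u_{ij})$ commute with
each $T\in\cT$. Hence so does their product, which is the matrix of
$\Phi_\cT\vt\Phi_\cT$. Statement \eqref{s1}, applied to this family and to
$\id$, gives unique $\Delta$ and $\epsilon$, and
\[
\Delta(u_{ij})=\sum_ku_{ik}\tens u_{kj},\qquad\epsilon(u_{ij})=\delta_{ij}.
\]
Both sides of the coassociativity law send $u_{ij}$ to
$\sum_{k,l}u_{ik}\tens u_{kl}\tens u_{lj}$, and the maps in the counit law fix
$u_{ij}$.

Ad \eqref{s3}. By \eqref{action}, both morphisms send $u_{ij}$ to
$\sum_kv_{ik}\tens v_{kj}$. For $\pi$, apply this to the empty set of linear
maps and the action $\Phi_\cT$.
\end{proof}

\begin{rem}
\noindent\begin{enumerate}
\item The choices $\cT=\emptyset$, $\cT=\{P_\omega\}$ and
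$\cT=\{T_\eta\mid\eta\in E^*\}$ give Theorems 4.1, 5.4 and 6.4 of \cite{qs}
respectively, by Proposition \ref{reduce}. Formulas \eqref{defect1} and
\eqref{defect2} with $\Psi=\Phi$ show that in the last two cases $J$ is exactly
the ideal specified there. As in \cite{qs}, we denote the second of these
semigroups by $\QMap^\omega\bigl(\qs(M)\bigr)$.
\item The idea of obtaining $\Delta$ and $\epsilon$ from the universal property
is So{\l}tan's. What is saved here is its threefold repetition, together with
\cite[Propositions 5.2 and 6.2]{qs}, which reduce to the fact that the commutant
of a set of matrices is closed under products.
\end{enumerate}
\end{rem}

\section{Quantum groups of maps}\label{groups}

A compact quantum semigroup $(B,\Delta_B)$ is a \emph{compact quantum group}
(\cite{cqg}) if it obeys the two cancellation laws, i.e.~if
\[
L=\overline{\operatorname{span}}\,(B\tens I)\Delta_B(B)\qquad\text{and}\qquad
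R=\overline{\operatorname{span}}\,\Delta_B(B)(I\tens B)
\]
are both equal to $B\tens B$.

Let $\omega$ be a faithful state on $M$. Then $\omega(x^*y)$ and $\omega(yx^*)$
are two scalar products on $M$. Diagonalizing the second with respect to the
first, we choose our basis so that
\[
\omega(e_i^*e_j)=\delta_{ij},\qquad\omega(e_je_i^*)=q_j\delta_{ij},
\qquad q_j>0.
\]

\begin{lem}\label{unitary}
In this basis the matrix $v$ of any family $\Psi\in\Mor(M,M\tens B)$ preserving
$\omega$ is unitary.
\end{lem}

\begin{proof}
Applying $\omega\tens\id$ to $\Psi(e_i^*e_j)=\Psi(e_i)^*\Psi(e_j)$ and to
$\Psi(e_je_j^*)=\Psi(e_j)\Psi(e_j)^*$ we get
\[
\delta_{ij}I=\sum_kv_{ki}^*v_{kj},\qquad q_jI=\sum_kq_kv_{kj}v_{kj}^*.
\]
The first formula says that $v^*v=I$, so $p=I-vv^*$ is a projection. By the
second,
\[
\sum_{k,l}q_k\,p_{lk}^*p_{lk}=\sum_kq_kp_{kk}
=\sum_kq_kI-\sum_j\sum_kq_kv_{kj}v_{kj}^*=\sum_kq_kI-\sum_jq_jI=0.
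\]
All terms on the left are positive and all $q_k>0$, so $p=0$.
\end{proof}

\begin{thm}\label{group}
Let $(B,\Delta_B)$ be a quantum semigroup with an action
$\Psi\in\Mor(M,M\tens B)$ whose coefficients generate $B$ as a $\cst$-algebra.
If $\Psi$ preserves a faithful state, then $(B,\Delta_B)$ is a compact quantum
group.
\end{thm}

\begin{proof}
Let $v$ be the unitary matrix from Lemma \ref{unitary}. The span of its entries
is the span of the coefficients of $\Psi$, so it contains $I$ and is closed
under adjoints. Hence $B$ is unital and the $v_{ij}$ generate it as a Banach
algebra. From \eqref{action} and $v^*v=I=vv^*$ we have
\[
I\tens v_{ij}=\sum_k(v_{ki}^*\tens I)\Delta_B(v_{kj}),\qquad
v_{ij}\tens I=\sum_k\Delta_B(v_{ik})(I\tens v_{jk}^*).
\]
Therefore, for $b,c\in B$,
\begin{align*}
(I\tens v_{ij})\,(b\tens I)\Delta_B(c)
&=\sum_k(bv_{ki}^*\tens I)\Delta_B(v_{kj}c),\\
\Delta_B(c)(I\tens b)\,(v_{ij}\tens I)
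&=\sum_k\Delta_B(cv_{ik})(I\tens v_{jk}^*b).
\end{align*}
Thus $(I\tens v_{ij})L\subset L$ and $R(v_{ij}\tens I)\subset R$. Taking
products, linear combinations and limits gives $(I\tens B)L\subset L$ and
$R(B\tens I)\subset R$. As $B\tens I\subset L$ and $I\tens B\subset R$, we
conclude that $L=R=B\tens B$.
\end{proof}

Theorem \ref{group} contains \cite[Theorems 7.3 and 7.5]{qs}. The additional
hypothesis made there is the \emph{Podle\'s condition}, that
$\Psi(M)(I\tens B)$ be linearly dense in $M\tens B$. It holds automatically,
since Lemma \ref{unitary} gives
\begin{equation}\label{podles}
e_i\tens b=\sum_j\Psi(e_j)(I\tens v_{ij}^*b),\qquad b\in B.
\end{equation}

\begin{cor}
For every faithful state $\omega$ on $M$ the quantum semigroup
$\QMap^\omega\bigl(\qs(M)\bigr)$ is a compact quantum group. It is Wang's
quantum automorphism group of $(M,\omega)$, i.e.~the universal compact quantum
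group acting on $\qs(M)$ and preserving $\omega$.
\end{cor}

\begin{proof}
Its action is faithful and preserves $\omega$, so Theorem \ref{group} applies.
The action satisfies the Podle\'s condition by \eqref{podles}, and it is
universal by statements \eqref{s1} and \eqref{s3} of Theorem \ref{semigroup}.
\end{proof}

\begin{rem}
\noindent\begin{enumerate}
\item The identity $v^*v=I$ is taken from \cite[proof of Theorem 7.3]{qs}, and
the passage from an invertible matrix to the cancellation laws follows A.~Maes
and A.~Van Daele (\cite[Proposition 3.6]{mvd}).
\item The step we have not found in the literature is the weighted sum which
yields $vv^*=I$. In \cite{qs,apqs,inv} this equality is deduced from the
Podle\'s condition or imposed as a relation. In the terminology of \cite{inv},
Lemma \ref{unitary} shows that every quantum family preserving a faithful state
on $M$ is a quantum family of invertible maps.
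\end{enumerate}
\end{rem}

\end{document}
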